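\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Gaussian Free Field and\\ Discrete Gaussian Limit in Periodic Aztec Diamonds}
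\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berggren and Nicoletti proved that the height fluctuations of the Aztec diamond with doubly periodic weights are described by a Gaussian free field plus an independent harmonic function, whose values on the gaseous facets form a discrete Gaussian vector. We give a shorter proof of their theorem under the same hypothesis. Fay's identity makes the sum of height increments along a dual path telescope inside the contour integrals. As a result, no saddle point expansion of the inverse Kasteleyn matrix is needed, and the arctic curve requires no separate treatment.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and informal description of results}

A large Aztec diamond with doubly periodic edge weights separates into frozen regions, a liquid region, and gaseous facets which form holes in the liquid region~\cite{KOS06,BB23}. In a simply connected liquid region one expects the height fluctuations to converge to a Gaussian free field~\cite{Ken01,KO07}. Berggren and Nicoletti~\cite{BN25} determined the effect of the holes. Each facet moves up and down as a whole, these displacements have a discrete Gaussian law, and subtracting their harmonic extension leaves an independent Gaussian free field.

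Theirs is the only proof of this result that we know of. It follows the scheme of~\cite{BF14,Pet15}. The inverse Kasteleyn matrix is expanded or bounded with each of its two vertices in one of four regimes: in the bulk, near the arctic curve, at the arctic curve, and in a facet. The expansions are summed along dual paths, the oscillatory terms are shown to cancel, and the rest is recognized as a Riemann sum. The limit is then identified through cumulants and an induction. Related theorems for other tiling models appear in~\cite{Nic25,CD26,BGG26,Hua26}. The works~\cite{CD26,Bas} explain on general grounds why a discrete Gaussian must arise once the limiting moments have a suitable determinantal form.

Here we do the summation before the asymptotics. The sum along a dual path telescopes. Apart from negligible errors, what remains is the residue produced when the contours move with the position on the path, and this residue is the answer. The contours only have to satisfy sign conditions, which are proved in the same way for all points of the domain, whatever their phase.

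\subsection{Statement of results}

Consider the Aztec diamond of size $n=k\ell N$, with positive edge weights of vertical period $k$ and horizontal period $\ell$. As in~\cite{BN25}, our only assumption is that the spectral curve $\cR$ has genus $g=(k-1)(\ell-1)$. Let $h_N$ be the height function and $\bar h_N=h_N-\EE h_N$. We rescale the diamond to $[0,1]^2$ and write $[\ff]$ for the rescaled position of a face $\ff$.

The following objects are defined in Section~\ref{sec:bg}. The half $\cR_0$ of $\cR$ is a disc with $g$ holes, with outer boundary $A_0$ and inner boundaries $A_1,\dots,A_g$. The period matrix of $\cR$ is $B$. The critical point map $q$ sends the liquid region $\cF_R$ into $\cR_0$, and the gaseous facets are $\cF_1,\dots,\cF_g$. Let $f_a$ be the harmonic function on $\cR_0$ equal to $1$ on $A_a$ and to $0$ on the rest of the boundary, and let $\vec f=(f_1,\dots,f_g)$.

For $a=1,\dots,g$, let $\mathfrak m_{a,N}$ be a probability measure on the faces whose positions lie in a fixed compact subset of $\cF_a$. We assume that no weak limit point of the rescaled measures has an atom. The \emph{discrete component} $Z=(Z_1,\dots,Z_g)$ and the corrected height function are
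\[
Z_a=\sum_\ff \mathfrak m_{a,N}(\ff)\,\bar h_N(\ff),\qquad
\tilde h_N(\ff)=\bar h_N(\ff)-\vec f\big(q([\ff])\big)\cdot Z .
\]
The definition in~\cite{BN25} is the case where $\mathfrak m_{a,N}$ is uniform on a grid of mesh about $N^{-1/16}$ in a fixed rectangle.

\subsubsection{Convergence to the Gaussian free field}

Let $\mathcal G(u,v)\sim-\frac1{2\pi}\log|u-v|$ be the Dirichlet Green's function of $\cR_0$, and let $\mathfrak g$ be the Gaussian free field. Its moments at distinct points are defined by Wick's rule with covariance $\mathcal G$.

\begin{theorem}[{\cite[Theorem 1.1]{BN25}}]\label{thm:gff}
Let $\ff_1,\dots,\ff_r$ be faces, depending on $N$, whose positions converge to distinct points $p_1,\dots,p_r\in\cF_R$. Then, as $N\to\infty$,
\[
\EE\prod_{j=1}^r\tilde h_N(\ff_j)\longrightarrow \pi^{-r/2}\,\EE\prod_{j=1}^r\mathfrak g(q(p_j)).
\]
Moreover, for all integers $d_1,\dots,d_g\ge0$,
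\[
\EE\Big[\prod_{j}\tilde h_N(\ff_j)\prod_a Z_a^{d_a}\Big]-\EE\Big[\prod_{j}\tilde h_N(\ff_j)\Big]\,\EE\Big[\prod_a Z_a^{d_a}\Big]\longrightarrow0 .
\]
\end{theorem}

\subsubsection{Convergence to the discrete Gaussian distribution}

Let $e_N\in\RR^g$ be the shift defined in~\eqref{eq:shift}, which is an affine function of $N$. Let $X_N$ be the discrete Gaussian vector with shift $e_N$ and scale matrix $-B^{-1}$, that is,
\[
\mathbb P(X_N=m)\ \propto\ \exp\big(-\i\pi\,(m-e_N)\cdot B^{-1}(m-e_N)\big),\qquad m\in\ZZ^g .
\]
The law of $Y_N=X_N-\EE X_N$ depends only on $e_N$ modulo $\ZZ^g$, so its moments are bounded in $N$.

\begin{theorem}[{\cite[Theorem 1.2]{BN25}}]\label{thm:dg}
For all integers $d_1,\dots,d_g\ge0$,
\[
\EE\prod_a Z_a^{d_a}=\EE\prod_a Y_{N,a}^{d_a}+o(1).
\]
\end{theorem}

\subsection{Proof outline}

We use three inputs: Kenyon's determinantal formula, the spectral parametrization of periodic weights in Fock's form, and classical facts about theta functions, including Fay's identity. No lemma of~\cite{BN25} is used, and no asymptotic result from any other work.

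\paragraph{The analytic part.}
Up to a single integral, $K^{-1}(\bb,\ww)$ is a double integral of $\psi_\bb(u)S(u,v)\phi_\ww(v)$, where $S$ is a Szeg\H{o} kernel. The single integral is exponentially small for vertices on different dual paths. A joint height moment is therefore obtained by applying one linear functional per path to a determinant of Szeg\H{o} kernels. For the edge $\ww\bb$ between faces $\ff$ and $\ff'$, Fay's identity reads
\[
K(\ww,\bb)\,\psi_\bb(u)\phi_\ww(v)=T_{\ff'}(u,v)-T_\ff(u,v),
\]
where $T_\ff$ has a simple pole on the diagonal. Summation by parts then shows that each functional is, up to $o(1)$, integration along the diagonal from $\bar q$ to $q$. The only local computation is the bound $\iint e^{-n(x^2+y^2)}(x^2+y^2)^{-1/2}\,dx\,dy=O(n^{-1/2})$, used at the last face of a path.

Several ingredients come from earlier work. The formula for $K^{-1}$ is due to Berggren and Borodin~\cite{BB23} and, in the form used here, to Boutillier and de Tili\`ere~\cite{BdT24}. We include a short proof. The action function, the count of its critical points, and the topological approach to its steepest descent contours are from~\cite{BB23}. Fay's identity has been used to sum edge quantities along dual paths, for slopes, t-embeddings and limit shapes, in~\cite{BCT22,BNR25,BBG26}. Replacing contours by smooth cutoffs is familiar from the $\bar\partial$ method~\cite{MM06}. As far as we know, the summation by parts with moving contours (Theorem~\ref{thm:moments}) and the treatment of the single integral in all phases at once (Lemma~\ref{lem:single}) are new.

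\paragraph{The algebraic part.}
Differentiating Fay's determinant identity once in each variable expands the limiting integrand as a sum over partial pairings. Poisson summation then gives the free field, the discrete Gaussian and their independence together. This is the classical bosonization computation~\cite{ABMNV87,Rai89}, and we claim no novelty for it.

\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:bg} fixes conventions and derives the exact formula for $K^{-1}$.
\item Section~\ref{sec:fluct} states five lemmas and deduces from them a formula for the height moments.
\item Section~\ref{sec:gff} evaluates this formula and proves Theorems~\ref{thm:gff} and~\ref{thm:dg}.
\item Section~\ref{sec:descent} proves the five lemmas.
\end{itemize}

\section{Background}\label{sec:bg}

\subsection{Coordinates, height function, and edge correlations}

A point $\mathrm v=(x_{\mathrm v},y_{\mathrm v})\in\ZZ^2$ is a black vertex if its coordinates are (even, odd), a white vertex if they are (odd, even), and a face otherwise. Edges join diagonally adjacent vertices. The Aztec diamond is the part of this graph in $[0,2n]^2$. We put $[\mathrm v]=\mathrm v/2n$, and $[\ee]$ is the rescaled midpoint of an edge $\ee$.

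Let $\one_\ee$ be the indicator that $\ee$ belongs to the random matching. The function $\bar h_N$ vanishes at the face $(0,0)$. It increases by $\one_\ee-\EE\one_\ee$ when we cross $\ee$ with its white vertex on the right.

Let $K$ be a Kasteleyn matrix. For edges $\ee=\ww\bb$ and $\ee'=\ww'\bb'$ put $L(\ee,\ee')=K(\ww,\bb)K^{-1}(\bb,\ww')$. Kenyon's formula~\cite{Ken97} says that $\EE\prod_j\one_{\ee_j}=\det[L(\ee_i,\ee_j)]$ for distinct edges. It extends to arbitrary edges if we subtract $\one_{i>j}\one_{\ee_i=\ee_j}$ from the $(i,j)$ entry. Indeed, if $i<j$ are consecutive occurrences of an edge, then subtracting row $i$ from row $j$ and expanding along row $j$ deletes the index $j$. After centering,
\begin{equation}\label{eq:kenyon}
\EE\prod_{j=1}^r(\one_{\ee_j}-\EE\one_{\ee_j})=\det\big[\one_{i\ne j}L(\ee_i,\ee_j)-\one_{i>j}\one_{\ee_i=\ee_j}\big]_{i,j=1}^r .
\end{equation}

\subsection{The spectral curve, theta functions, and prime forms}

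The spectral curve is a Harnack curve~\cite{KOS06}. Its real locus, the fixed set of the conjugation $u\mapsto\bar u$, consists of ovals $A_0,\dots,A_g$ and cuts $\cR$ into two discs with $g$ holes. The points at infinity, called \emph{angles}, lie on $A_0$. They form four families $\alpha_i,\beta_i$ ($i$ modulo $\ell$) and $\gamma_j,\delta_j$ ($j$ modulo $k$). In the notation of~\cite{BB23,BN25},
\[
\alpha_i=q_{0,i},\qquad \beta_i=q_{\infty,i},\qquad \gamma_j=p_{0,j-1},\qquad \delta_j=p_{\infty,j}.
\]
Angles of the same family may coincide. The families span four disjoint closed arcs $J_\delta,J_\beta,J_\gamma,J_\alpha$, and we orient $A_0$ so that they occur in this order. Let $\cR_0$ be the closed half of $\cR$ to the left of $A_0$, and orient the other ovals so that $\partial\cR_0=A_0-A_1-\dots-A_g$.

For $q\in\cR_0$, the symbol $\int_{\bar q}^q$ denotes integration along a path in $\cR_0$ from $A_0$ to $q$, preceded by the reverse of its conjugate. For $q\in A_a$ this is the cycle $B_a$. Let $\vec\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic forms dual to $A_1,\dots,A_g$. The matrix $B=(\int_{B_a}\omega_b)$ is symmetric, and $-\i B$ is real and positive definite. We refer to~\cite{Fay73,BCT22} for this and for the facts in the rest of this subsection.

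The theta function and its Poisson summation formula are
\begin{equation}\label{eq:poisson}
\theta(x)=\sum_{m\in\ZZ^g}e^{\i\pi(m\cdot Bm+2m\cdot x)}=\det(-\i B)^{-1/2}\sum_{m\in\ZZ^g}e^{-\i\pi(m-x)\cdot B^{-1}(m-x)} .
\end{equation}
In particular $\theta$ is periodic and positive on $\RR^g$. In the argument of $\theta$, a divisor of degree zero stands for its image under the Abel map. This image is real if the divisor is supported on $A_0$.

The prime form $E(u,v)$ is antisymmetric, vanishes only on the diagonal, and behaves there like $v-u$. Fix lifts of the angles along $A_0$. For a divisor $D$ supported on the angles, put $E_D(u)=\prod_\nu E(\nu,u)^{D(\nu)}$. If $D$ has degree zero, then $|E_D|$ is a single-valued, conjugation invariant function on $\cR$.

The bidifferential $W(u,v)=d_ud_v\log E(u,v)$ is holomorphic apart from the singularity $du\,dv/(u-v)^2$. Its $A$-periods vanish, its $B_a$-period is $2\pi\i\,\omega_a$, and conjugating both arguments conjugates it.

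For $x\in\RR^g$, the Szeg\H{o} kernel is
\[
S_x(u,v)=\frac{\theta(x+u-v)}{\theta(x)E(v,u)}\sim\frac1{u-v}.
\]
\emph{Fay's identity}~\cite[Corollary 2.19]{Fay73} states that
\begin{equation}\label{eq:fay}
\det\big[E(v_i,u_i)S_x(u_i,v_j)\big]_{i,j=1}^r=\frac{\theta\big(x+\sum_i(u_i-v_i)\big)}{\theta(x)}\prod_{i<j}\frac{E(u_i,u_j)E(v_i,v_j)}{E(u_i,v_j)E(v_i,u_j)} .
\end{equation}

\subsection{The Kasteleyn matrix in Fock's form}

The discrete Abel map $\mathbf d$ assigns a divisor to each point of $\ZZ^2$, with $\mathbf d(0,0)=0$. The two steps from $x=2i-2$ to $x=2i$ add $-\alpha_i$ and then $\beta_i$. The two steps from $y=2j-2$ to $y=2j$ add $\gamma_j$ and then $-\delta_j$.

Suppose that the step $\ff\to\ff'$ crosses the edge $\ww\bb$ with $\ww$ on the right. Then there are angles $\nu,\nu'$ with $\mathbf d(\ff)=\mathbf d(\ww)+\nu$, $\mathbf d(\ff')=\mathbf d(\ww)+\nu'$ and $\mathbf d(\bb)=\mathbf d(\ww)+\nu+\nu'$.

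\begin{prop}[\cite{KO06,GK13,Foc15,BCT22}]
There is $t\in\RR^g$ such that the Kasteleyn matrix of the periodic weights is gauge equivalent to
\[
K(\ww,\bb)=\frac{E(\nu,\nu')}{\theta(t+\mathbf d(\ff))\,\theta(t+\mathbf d(\ff'))} .
\]
The divisor attached to a white vertex $\ww$ in the spectral data is the zero divisor of $v\mapsto\theta(t+\mathbf d(\ww)+v)$.
\end{prop}

We use this matrix $K$ from now on. Put
\begin{equation}\label{eq:shift}
e_N=t+\sum_{j=1}^n(\beta_j-\delta_j),\qquad D(\mathrm v)=\mathbf d(\mathrm v)-\sum_{j=1}^n(\beta_j-\delta_j),\qquad S=S_{e_N}.
\end{equation}
The two coordinate functions of the spectral curve have divisors $\sum_{i=1}^\ell(\alpha_i-\beta_i)$ and $\sum_{j=1}^k(\gamma_j-\delta_j)$. By Abel's theorem,
\[
e_N\equiv t+N\Big(k\sum_{i=1}^\ell\alpha_i-\ell\sum_{j=1}^k\gamma_j\Big)\pmod{\ZZ^g},
\]
which is the shift denoted by $e^{(kN)}_{\ww_{0,0}}$ in~\cite[Section 2.3]{BN25}.

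Inside the diamond,
\begin{equation}\label{eq:D}
D(x,y)=\sum_{j\le\lceil y/2\rceil}\gamma_j+\sum_{j>\lfloor y/2\rfloor}\delta_j-\sum_{i\le\lceil x/2\rceil}\alpha_i-\sum_{i>\lfloor x/2\rfloor}\beta_i ,
\end{equation}
with all indices in $\{1,\dots,n\}$. Define
\[
\psi_\bb(u)=\frac{\theta(t+\mathbf d(\bb)-u)}{E_{D(\bb)}(u)},\quad
\phi_\ww(v)=\theta(t+\mathbf d(\ww)+v)E_{D(\ww)}(v),\quad
T_\ff(u,v)=S_{t+\mathbf d(\ff)}(v,u)\frac{E_{D(\ff)}(v)}{E_{D(\ff)}(u)} .
\]
In each variable these are half-forms with multipliers of modulus one. The products $\psi_\bb(u)S(u,v)\phi_\ww(v)$ and $\psi_\bb(u)\phi_\ww(u)$ are single-valued one-forms in each variable. Take $r=2$, $x=t+\mathbf d(\ff)$ and $(u_1,u_2,v_1,v_2)=(v,\nu',u,\nu)$ in~\eqref{eq:fay}. The result is
\begin{equation}\label{eq:telescope}
K(\ww,\bb)\,\psi_\bb(u)\phi_\ww(v)=T_{\ff'}(u,v)-T_\ff(u,v).
\end{equation}

We record three consequences of~\eqref{eq:D} and~\eqref{eq:telescope}.
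\begin{enumerate}
\item[(P1)] Inside the diamond, $\psi_\bb$ has poles only in the families $\gamma,\delta$, and $\phi_\ww$ only in the families $\alpha,\beta$. The form $\psi_\bb\phi_\ww$ has poles in at most two families, which we call \emph{polar}. One is $\gamma$ if $y_\bb>y_\ww$ and $\delta$ otherwise. The other is $\beta$ if $x_\bb>x_\ww$ and $\alpha$ otherwise.
\item[(P2)] Summing~\eqref{eq:telescope} around $\ww$ gives $\sum_\bb K(\ww,\bb)\psi_\bb=0$, where $\bb$ runs over the four neighbors of $\ww$ in the whole lattice.
\item[(P3)] On the diagonal, $T_{\ff'}-T_\ff$ equals $d\log E_{D(\ff')-D(\ff)}$ plus a holomorphic form. Its residues are therefore the coefficients of $D(\ff')-D(\ff)$.
\end{enumerate}

\subsection{The action function}

For $p=(\xi,\eta)\in[0,1]^2$ let
\[
F_p=\frac1\ell\sum_{i=1}^\ell\big(\xi\log E(\alpha_i,\cdot)+(1-\xi)\log E(\beta_i,\cdot)\big)-\frac1k\sum_{j=1}^k\big(\eta\log E(\gamma_j,\cdot)+(1-\eta)\log E(\delta_j,\cdot)\big).
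\]
The function $H_p=\re F_p$ is single-valued and conjugation invariant. For $p\in(0,1)^2$ it equals $+\infty$ on the families $\gamma,\delta$ and $-\infty$ on $\alpha,\beta$, and it is jointly continuous in $(p,u)$ with values in $[-\infty,\infty]$.

Fix a conjugation invariant metric on $\cR$, and let $\mathfrak d(u)$ be the distance from $u$ to the nearest angle. The angles are periodic, and $\theta$ is positive and periodic on $\RR^g$. Hence~\eqref{eq:D} gives
\begin{equation}\label{eq:size}
|\psi_\bb|\le C\mathfrak d^{-C}e^{nH_p},\qquad |\phi_\ww|\le C\mathfrak d^{-C}e^{-nH_p},\qquad
|T_\ff(u,v)|\le \frac{Ce^{n(H_p(u)-H_p(v))}}{\mathfrak d(u)^{C}\mathfrak d(v)^{C}\dist(u,v)},
\end{equation}
whenever $p$ is within $O(1/n)$ of the position of $\bb$, $\ww$ or $\ff$, respectively. Also $|S(u,v)|\le C/\dist(u,v)$, and the entries of $K$ are bounded.

We count critical points as in~\cite{BB23}. Consider one of the differentials $dF_p$, or $d(F_p-F_{p'})$ with $p\ne p'$. If it has $m$ poles, then it has $2g-2+m$ zeros. Its real primitive has two extrema on each of $A_1,\dots,A_g$, and one between any two consecutive poles whose residues have the same sign. These extrema are zeros, and we call them \emph{forced}. If the residues change sign $\varsigma$ times around $A_0$, then exactly $\varsigma-2$ zeros remain. This has two consequences.
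\begin{enumerate}
\item[(Z1)] For $d(F_p-F_{p'})$ with $p\neq p'$, and for $dF_{(0,0)}$, we have $\varsigma=2$. All zeros are forced, so they are real and simple.
\item[(Z2)] For $dF_p$ with $p\in(0,1)^2$, we have $\varsigma=4$, and two zeros remain.
\end{enumerate}

The liquid region $\cF_R$ is the set of $p$ for which the two remaining zeros are not real, and $q(p)$ is the one in $\cR_0$. The facet $\cF_a$ is the set of $p$ for which $A_a$ carries four simple zeros. These sets are open, and $q$ is continuous. The action of~\cite{BB23,BN25} at the point $(2\xi-1,2\eta-1)$ has differential $-k\ell\,dF_p$, so these definitions agree with theirs (see~\cite[Definitions 4.7 and 4.8]{BB23}).

\subsection{Exact formula for the inverse Kasteleyn}

For one-forms $\Phi$ and $\mu$ write
\[
\langle\Phi,\mu\rangle=\frac1{2\pi\i}\int_\cR\Phi\wedge\mu .
\]
We allow $\mu$ to have measures as coefficients, and we write $\langle\,\cdot\,,\mu_1\otimes\mu_2\rangle$ for the iterated pairing. If $\Phi$ is meromorphic near $\supp\chi$ and has at most simple poles on $\supp d\chi$, the Cauchy--Pompeiu formula gives
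\begin{equation}\label{eq:CP}
\langle\Phi,d\chi\rangle=\sum_u\chi(u)\Res_u\Phi .
\end{equation}
This holds for smooth $\chi$, and for piecewise smooth $\chi$ whose jumps avoid the poles. Thus $d\chi$ plays the role of a contour.

\begin{lem}[cf.~\cite{BB23,BdT24}]\label{lem:inverse}
Let $\chi,\chi'$ be smooth functions on $\cR$. Suppose that $\chi=1$ near the family $\gamma$ and $\chi=0$ near $\delta$, and that $\chi'=1$ near $\beta$ and $\chi'=0$ near $\alpha$. Put $\iota=\one_{y_\bb>y_\ww}$. Then $K^{-1}(\bb,\ww)=I_2-I_1$, where
\[
I_2=\big\langle\psi_\bb(u)S(u,v)\phi_\ww(v),\,d\chi(u)\otimes d\chi'(v)\big\rangle,\qquad
I_1=\big\langle\psi_\bb\phi_\ww,\,(\chi-\iota)\,d\chi'\big\rangle .
\]
\end{lem}

\begin{proof}
Write $\Res_\gamma$ for the sum of the residues over the family $\gamma$, and similarly for the other families. Let $R^\gamma_\bb(v)=\Res_\gamma\psi_\bb(\cdot)S(\cdot,v)$, which has poles only in $\gamma$, and define $R^\delta_\bb$ in the same way. By the residue theorem, $R^\gamma_\bb+R^\delta_\bb+\psi_\bb=0$.

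Applying~\eqref{eq:CP} in $u$ gives $I_2-I_1=\langle(R^\gamma_\bb+\iota\psi_\bb)\phi_\ww,d\chi'\rangle$. The form in this pairing also equals $-(R^\delta_\bb+(1-\iota)\psi_\bb)\phi_\ww$. By (P1), the first expression is regular on $\delta$ and the second is regular on $\gamma$. Therefore
\[
I_2-I_1=\Res_\beta\,(R^\gamma_\bb+\iota\psi_\bb)\phi_\ww .
\]
The right side vanishes at the black vertices just outside the diamond, because $R^\gamma_\bb=0$ when $y_\bb=-1$ and $R^\delta_\bb=0$ when $y_\bb=2n+1$. So when we apply the row of $K$ indexed by $\ww'$, we may sum over all four neighbors of $\ww'$. By (P2) the result is $\Res_\beta\Xi$, where
\[
\Xi=\sum_{\bb:\,y_\bb>y_\ww}K(\ww',\bb)\psi_\bb\phi_\ww=-\sum_{\bb:\,y_\bb<y_\ww}K(\ww',\bb)\psi_\bb\phi_\ww .
\]

This form vanishes unless $y_{\ww'}=y_\ww$, and by (P1) it is regular on $\gamma$ and $\delta$. If $x_{\ww'}\ne x_\ww$, it is also regular on $\alpha$ or on $\beta$, so $\Res_\beta\Xi=0$. If $\ww'=\ww$, then $\Xi$ is the diagonal value of $T_{\ww+(1,0)}-T_{\ww-(1,0)}$, and $\Res_\beta\Xi=1$ by (P3).
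\end{proof}

\section{Fluctuations of the height function}\label{sec:fluct}

\subsection{Steepest descent lemmas}

The lemmas of this subsection are proved in Section~\ref{sec:descent}.

Let $p\in(0,1)^2$. An \emph{ascending path} is a path along which $\im F_p$ is constant and $H_p$ increases. In other words, it is a gradient line of $H_p$ that may turn at critical points. Descending paths are defined in the same way.

Let $\Omega^\gamma_p$ and $\Omega^\delta_p$ be the sets of points having an ascending path to the family $\gamma$ and to the family $\delta$. Define $\Omega_p^\alpha$ and $\Omega_p^\beta$ using descending paths. We call these four sets \emph{basins}. They are conjugation invariant. Put
\[
U_p=\Omega_p^\gamma\cap\Omega_p^\delta,\qquad V_p=\Omega_p^\alpha\cap\Omega_p^\beta,\qquad Q_p=U_p\cap V_p .
\]
The sets $U_p$ and $V_p$ will serve as contours for $u$ and $v$. We normalize the action by
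\[
m_-(p)=\max_{U_p}H_p,\qquad m_+(p)=\min_{V_p}H_p,\qquad \rho=\tfrac12(m_-+m_+),\qquad G_p=H_p-\rho(p).
\]

\begin{lem}[The contours]\label{lem:basins}
The following hold on $(0,1)^2$.
\begin{enumerate}
\item[(a)] Each set $\Omega^\bullet=\{(p,u):u\in\Omega^\bullet_p\}$ is closed, $\Omega_p^\gamma\cup\Omega_p^\delta=\Omega_p^\alpha\cup\Omega_p^\beta=\cR$, and $\rho$ is finite and continuous.
\item[(b)] We have $G_p\le0$ on $U_p$ and $G_p\ge0$ on $V_p$, with equality only on $Q_p$.
\item[(c)] Every point of $Q_p$ is a non-real or multiple zero of $dF_p$. If $p\ne p'$, then $Q_p\cap Q_{p'}=\emptyset$.
\end{enumerate}
\end{lem}

Next we smooth the contours. Fix a closed square $\Sigma\subset(0,1)^2$ and a small $\epsilon>0$, and work in $\Sigma\times\cR$. Choose a smooth, conjugation invariant partition of unity $\chi,1-\chi$ supported within distance $\epsilon$ of $\Omega^\gamma,\Omega^\delta$, respectively. Choose $\chi',1-\chi'$ in the same way for $\Omega^\beta,\Omega^\alpha$.

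Let $U^\epsilon$ be the set of points within distance $\epsilon$ of both $\Omega^\gamma$ and $\Omega^\delta$, and define $V^\epsilon$ similarly. A subscript $p$ denotes the slice over $p$. Outside $U^\epsilon$, the function $\chi$ is locally constant and equals the indicator of $\Omega^\gamma$. The compact sets $U^\epsilon$ decrease to $\Omega^\gamma\cap\Omega^\delta$ as $\epsilon\to0$. This gives the following property, together with its analog for $\chi'$ and $V$.
\begin{enumerate}
\item[(C)] Let $\mathcal O$ be a neighborhood of $U_p$. If $\epsilon$ and $|\tilde p-p|$ are small, then $U^\epsilon_{\tilde p}\subset\mathcal O$, and $\chi_{\tilde p}$ equals the indicator of $\Omega^\gamma_p$ outside $\mathcal O$.
\end{enumerate}

\emph{Convention on constants.} The statements below hold for all sufficiently small $\epsilon$. Constants $c>0$ depend on neither $\epsilon$ nor $n$. Constants $C$, and those implied by $O(\cdot)$, may depend on $\epsilon$ but not on $n$. We write $\epsilon'$ for a positive quantity, independent of $n$, that tends to $0$ with $\epsilon$.

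Let $\ee=\ww\bb$ and $\ee'=\ww'\bb'$ have positions $p,p'\in\Sigma$. Apply Lemma~\ref{lem:inverse} to $K^{-1}(\bb,\ww')$ with the cutoffs $\chi_p$ and $\chi'_{p'}$, and write accordingly
\[
\cK(\ee,\ee'):=e^{n(\rho(p')-\rho(p))}L(\ee,\ee')=\cK_2(\ee,\ee')-\cK_1(\ee,\ee').
\]
Replacing $L$ by $\cK$ does not change~\eqref{eq:kenyon}.

\begin{lem}[The single integral]\label{lem:single}
Uniformly on $\Sigma$ we have $\cK_1=O(e^{\epsilon'n})$. For each $\tau>0$ we have $\cK_1=O(e^{-cn})$, uniformly for $|p-p'|\ge\tau$.
\end{lem}

Our dual paths will start near a corner of the diamond.

\begin{lem}[The corner]\label{lem:corner}
There is a square $\cF_0=(0,c_0)^2$ in which every edge has probability within $O(e^{-cn})$ of $0$ or $1$. For $p\in\cF_0$, the two remaining zeros of $dF_p$ are simple and lie on $A_0$.
\end{lem}

For $p\in\cF_a$ with $0\le a\le g$, let $q(p)$ denote an arbitrary point of $A_a$.

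\begin{definition}
A \emph{smeared path to} $q\in\cR_0$ is a conjugation invariant one-form $\mu$, whose coefficients are measures giving no mass to the real locus, such that
\[
\int_{\cR_0}dP\wedge\mu=P(q)
\]
for every smooth function $P$ on $\cR_0$ that is constant on each oval and zero on $A_0$.
\end{definition}

To explain the name, let $\Phi$ be a holomorphic one-form and put $P(\zeta)=\frac1{2\pi\i}\int_{\bar\zeta}^\zeta\Phi$. The form $dP$ vanishes along the ovals, so $P$ is single-valued on $\cR_0$ and constant on each oval. Conjugation reverses orientation, so for conjugation invariant $\mu$ we have
\begin{equation}\label{eq:fold}
\langle\Phi,\mu\rangle=\int_{\cR_0}dP\wedge\mu .
\end{equation}
For a smeared path to $q$, this equals $\frac1{2\pi\i}\int_{\bar q}^q\Phi$.

\begin{lem}[The ends of a path]\label{lem:ends}
Let $p_0$ be an interior point of $\Sigma$ in $\cF_R\cup\cF_0\cup\dots\cup\cF_g$. For $p$ near $p_0$, one can modify $\chi_p$ on $U^\epsilon_p$ and $\chi'_p$ on $V^\epsilon_p$ so that the resulting functions $\tilde\chi,\tilde\chi'$ have the following properties, uniformly in $p$.
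\begin{enumerate}
\item[(a)] They are conjugation invariant, take values in $[0,1]$, and have bounded variation. They are smooth, except that for $p_0\in\cF_R$ they may jump along short arcs. The arcs of $\tilde\chi$ and $\tilde\chi'$ meet only at $q(p)$ and its conjugate, where they cross transversally.
\item[(b)] $\displaystyle\iint\frac{e^{n(G_p(u)-G_p(v))}}{\dist(u,v)}\,|d\tilde\chi(u)|\,|d\tilde\chi'(v)|=O(n^{-1/2})$.
\item[(c)] The form $\tilde\chi\,d\tilde\chi'$ is a smeared path to $q(p)$.
\end{enumerate}
\end{lem}

The last lemma is needed only for nearby faces in the same facet.

\begin{lem}[Decay in a facet]\label{lem:gas}
Every point of a gaseous facet is the center of a closed disc $\mathcal D$ in that facet such that, for some affine function $\tilde\rho$,
\[
|K^{-1}(\bb,\ww)|\le C\exp\big(n\tilde\rho([\bb])-n\tilde\rho([\ww])-c|\bb-\ww|\big)\qquad\text{for }[\bb],[\ww]\in\mathcal D .
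\]
\end{lem}

\subsection{Limiting height moments}

\begin{theorem}\label{thm:moments}
Let $\ff_1,\dots,\ff_r$ be faces whose positions converge to points $p_1,\dots,p_r$, each liquid or gaseous.
\begin{enumerate}
\item[(i)] If the $p_j$ are distinct, then
\[
\EE\prod_{j=1}^r\bar h_N(\ff_j)=\Big\langle\det\big[\one_{i\ne j}S(u_i,u_j)\big]_{i,j=1}^r,\ \mu_1\otimes\dots\otimes\mu_r\Big\rangle+o(1),
\]
where $\mu_j$ is a smeared path to $q([\ff_j])$, depending on $N$, and the $\mu_j$ have disjoint supports.
\item[(ii)] If only the liquid $p_j$ are assumed to be distinct, the left side is bounded in $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose simple polygonal paths $\pi_1,\dots,\pi_r$ in $(0,1)^2$ from distinct points of $\cF_0$ to $p_1,\dots,p_r$, disjoint except for common endpoints. They may cross arctic curves and facets in any way. Let $\Sigma$ contain them in its interior. Translate $\pi_j$ by $[\ff_j]-p_j=o(1)$, and follow the translate within $O(1/n)$ by a simple dual path ending at $\ff_j$.

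By Lemma~\ref{lem:corner}, the value of $\bar h_N$ at the first face of each path is exponentially small in $L^1$. Since $|\bar h_N|\le Cn$ everywhere, these values can be dropped. Up to $o(1)$, the moment is thus the sum of~\eqref{eq:kenyon} over edges $\ee_j$ on the $j$th path, with a minus sign for each edge crossed with white on the left. Assume for now that the $p_j$ are distinct.

\paragraph{Step 1: Separating the paths.}
By Lemma~\ref{lem:basins}, the sets $\bigcup_{p\in\pi_j}Q_p$ are compact, pairwise disjoint, and contain no angle. Choose neighborhoods $\mathcal N_j$ of these sets whose closures have the same properties. Let $\kappa_j$ be a smooth function supported in $\mathcal N_j$ and equal to $1$ near the $j$th set.

Let $p$ be within $\epsilon$ of $\pi_j$, and let $|\tilde p-p|\le\epsilon$. By Lemma~\ref{lem:basins}(b) and compactness,
\begin{equation}\label{eq:signs}
\begin{gathered}
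G_p\le\epsilon'\ \text{ on }U^\epsilon_p,\qquad G_p\le-c\ \text{ on }U^\epsilon_p\cap\supp(1-\kappa_j),\\
G_p\ge-\epsilon'\ \text{ on }V^\epsilon_p,\qquad G_p\ge c\ \text{ on }V^\epsilon_p\cap\supp(1-\kappa_j),\\
\kappa_j=1\ \text{ on }U^\epsilon_p\cap V^\epsilon_{\tilde p}.
\end{gathered}
\end{equation}
On $U_p^\epsilon$, the factor $\mathfrak d^{-C}$ in~\eqref{eq:size} is at most a constant times a fixed power of $e^{-G_p}$. So an upper bound $G_p\le\Lambda$ from~\eqref{eq:signs} gives $|\psi_\bb|\le Ce^{n(\rho(p)+\Lambda)}$. The same applies to $\phi_\ww$ on $V^\epsilon_p$, with the signs reversed. In particular $\cK_2=O(e^{\epsilon'n})$.

For $\ee$ on the $i$th path and $\ee'$ on the $j$th, with $i\neq j$, insert the factor $\kappa_i(u)\kappa_j(v)$ in $\cK_2$ and discard $\cK_1$. By~\eqref{eq:signs} and Lemma~\ref{lem:single}, this changes $\cK(\ee,\ee')$ by $O(e^{(\epsilon'-c)n})$. Now fix $\epsilon$ so small that $r\epsilon'<c$. There are $O(n^r)$ terms, so the total change is $o(1)$.

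The factors $e^{\pm n\rho}$ cancel in the determinant, and we obtain
\begin{equation}\label{eq:functionals}
\EE\prod_j\bar h_N(\ff_j)=(\cJ_1\otimes\dots\otimes\cJ_r)\det\big[\one_{i\ne j}S(u_i,v_j)\big]+o(1).
\end{equation}
Here $\cJ_j$ acts in the variables $(u_j,v_j)$ by
\[
\cJ_j\varphi=\sum_{\ee=\ww\bb}\pm\big\langle K(\ww,\bb)\psi_\bb(u)\phi_\ww(v)\varphi(u,v),\ \kappa_jd\chi_{[\ee]}\otimes\kappa_jd\chi'_{[\ee]}\big\rangle,
\]
the sum being over the $j$th path. The determinant in~\eqref{eq:functionals} is holomorphic on $\prod_j\mathcal N_j^2$ and bounded there uniformly in $N$.

\paragraph{Step 2: Summation by parts.}
Fix one path and drop the index $j$. Let $\varphi$ be holomorphic on $\mathcal N^2$, with the multipliers of $S$, and let $|\varphi|\le1$. Denote the faces of the path by $\ff^0,\dots,\ff^M$. For $1\le m\le M$, let $\chi_m,\chi'_m$ be the cutoffs of the edge between $\ff^{m-1}$ and $\ff^m$. For $m=0$ and $m=M+1$, let them be the functions of Lemma~\ref{lem:ends} at $[\ff^0]$ and at $[\ff^M]$. Put
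\[
\cM_m(\ff)=\big\langle T_\ff\,\varphi,\ \kappa\,d\chi_m\otimes\kappa\,d\chi'_m\big\rangle .
\]
By~\eqref{eq:telescope}, $\cJ\varphi=\sum_{m=1}^M\big(\cM_m(\ff^m)-\cM_m(\ff^{m-1})\big)$. Hence
\begin{equation}\label{eq:parts}
\cJ\varphi=\cM_{M+1}(\ff^M)-\cM_0(\ff^0)-\sum_{m=0}^M\big(\cM_{m+1}(\ff^m)-\cM_m(\ff^m)\big).
\end{equation}
The first two terms are $O(n^{-1/2})$, by~\eqref{eq:size} and Lemma~\ref{lem:ends}(b).

In the $m$th term of the sum, first change $\chi_m$ by $\Delta_m=\chi_{m+1}-\chi_m$, and then change $\chi_m'$ by $\Delta'_m=\chi'_{m+1}-\chi'_m$. The supports of $\Delta_m$, $d\chi_m$ and $d\chi_{m+1}$ lie in the union of the sets $U_p^\epsilon$ with $p=[\ff^m]+O(1/n)$. The primed functions satisfy the same statement with $V^\epsilon_p$.

Write $\kappa\,d\Delta_m=d(\kappa\Delta_m)-\Delta_m\,d\kappa$. By~\eqref{eq:size} and~\eqref{eq:signs}, the second part contributes $O(e^{(\epsilon'-c)n})$. The first part is evaluated by~\eqref{eq:CP}. The only pole of $T_\ff$ on $\mathcal N^2$ is the diagonal, where its residue is $-1$ in $u$ and $+1$ in $v$. Treating $\Delta'_m$ in the same way, we get
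\[
\cM_{m+1}(\ff^m)-\cM_m(\ff^m)=-\big\langle\varphi(u,u),\ \kappa^2(\Delta_m\,d\chi'_m-\Delta'_m\,d\chi_{m+1})\big\rangle+O(e^{(\epsilon'-c)n}).
\]
This is valid also when the cutoffs have jumps, since $1/\dist(u,v)$ is integrable over a pair of transversal arcs. By the last line of~\eqref{eq:signs}, the factor $\kappa^2$ can be omitted. So~\eqref{eq:parts} becomes, uniformly in $\varphi$,
\begin{equation}\label{eq:diag}
\cJ\varphi=\langle\varphi(u,u),\mu\rangle+O(n^{-1/2}),\qquad \mu=\sum_{m=0}^M\big(\Delta_m\,d\chi'_m-\Delta'_m\,d\chi_{m+1}\big).
\end{equation}

The form $\mu$ is supported in $\mathcal N$. Its total variation is bounded, because all terms but the first and the last are $O(1/n)$. By the product rule,
\[
\mu=\chi_{M+1}\,d\chi'_{M+1}-\chi_0\,d\chi'_0-d\Big(\sum_{m=0}^M\chi_{m+1}\Delta'_m\Big).
\]
By Stokes' theorem, an exact form contributes nothing to $\int_{\cR_0}dP\wedge\mu$ when $P$ is constant on each oval. Lemma~\ref{lem:ends}(c) therefore shows that $\mu$ is a smeared path to $q([\ff^M])$.

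The functionals in~\eqref{eq:diag} have bounded norms, and they preserve holomorphy in the other variables. We may thus substitute~\eqref{eq:diag} in~\eqref{eq:functionals}, one path at a time. This proves (i).

\paragraph{Step 3: Common endpoints.}
Expand~\eqref{eq:kenyon} over permutations and factor each permutation into cycles. To prove (ii), it suffices to bound the signed sum of $\cK(\ee_1,\ee_2)\cdots\cK(\ee_m,\ee_1)$ over edges on $m\ge2$ different paths. The extra terms in~\eqref{eq:kenyon} for repeated edges satisfy every bound on $\cK$ used below.

Around the distinct gaseous endpoints take disjoint discs $\mathcal D\subset\Sigma$ as in Lemma~\ref{lem:gas}. From each path with a gaseous endpoint, cut off a final segment lying in the interior of its disc. The shortened paths are disjoint. Steps 1 and 2, with a cyclic product of Szeg\H{o} kernels in place of the determinant, show that their contribution is bounded.

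Every other term has an edge on a final segment, inside some disc $\mathcal D$. Suppose first that all its edges lie in $\mathcal D$. The gauge factors cancel around the cycle, so by Lemma~\ref{lem:gas} the term is at most $C\exp(-c\max_{i,j}|\ee_i-\ee_j|)$, with distances in lattice units. These bounds have a bounded sum, because two polygonal paths move apart linearly from a common endpoint.

Suppose instead that the cycle leaves $\mathcal D$. Then one of its steps starts in $\mathcal D$ and has rescaled length at least some fixed $\tau>0$. By Lemma~\ref{lem:basins} we have $Q_p=\emptyset$ for $p\in\mathcal D$, and hence $G_p\le-c$ on $U_p^\epsilon$. Together with Lemma~\ref{lem:single}, this bounds the factor for that step by $Ce^{(\epsilon'-c)n}$. The other factors are $O(e^{\epsilon'n})$, so for small $\epsilon$ these terms add up to $o(1)$.
\end{proof}

\section{Gaussian free field and discrete component}\label{sec:gff}

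\subsection{Rewriting the joint height moments}

\begin{prop}\label{prop:wick}
Let $\mu_1,\dots,\mu_r$ be smeared paths to $q_1,\dots,q_r\in\cR_0$ with disjoint supports. Then
\[
\Big\langle\det\big[\one_{i\ne j}S(u_i,u_j)\big],\ \mu_1\otimes\dots\otimes\mu_r\Big\rangle=\EE\prod_{j=1}^r\Big(\pi^{-1/2}\mathfrak g(q_j)+\vec f(q_j)\cdot Y_N\Big),
\]
where $\mathfrak g$ and $Y_N$ are independent and $\mathfrak g=0$ on $\partial\cR_0$.
\end{prop}

\begin{proof}
Put
\[
\Theta(x)=\frac{\theta(e_N+x)}{\theta(e_N)}\,e^{-x\cdot\nabla\log\theta(e_N)} .
\]
In Fay's identity~\eqref{eq:fay} for $S$, multiply row $i$ by $\exp\big(-\nabla\log\theta(e_N)\cdot\int_{v_i}^{u_i}\vec\omega\big)$. Then differentiate once in each $u_i$ and set $u_i=v_i$ for all $i$.

On the left, only row $i$ depends on $u_i$. Its off-diagonal entries become $S(v_i,v_j)$, and its diagonal entry becomes $0$ because $\nabla\Theta(0)=0$. On the right, the factor indexed by $i<j$ equals $1$ when $u_i=v_i$ or $u_j=v_j$, and its mixed derivative is $W(v_i,v_j)$. Hence
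\begin{equation}\label{eq:wick}
\det\big[\one_{i\ne j}S(v_i,v_j)\big]=\sum_{\Pi}\ \prod_{\{i,j\}\in\Pi}W(v_i,v_j)\ \Big(\prod_{j\text{ unpaired}}\vec\omega(v_j)\cdot\nabla\Big)\Theta\,(0),
\end{equation}
where $\Pi$ runs over the partial pairings of $\{1,\dots,r\}$.

We have $\int_{\bar q}^q\vec\omega=B\vec f(q)$, since both sides are harmonic with the same boundary values. By~\eqref{eq:fold}, $\langle\vec\omega,\mu_j\rangle=B\vec f(q_j)/2\pi\i$.

Next let
\[
\mathcal C(u,v)=\re\frac1{(2\pi\i)^2}\int_{\bar u}^u\int_{\bar v}^vW .
\]
The discarded imaginary part is locally constant, by the conjugation symmetry of $W$. For $v$ in the interior of $\cR_0$, the function $\mathcal C(\cdot,v)$ is single-valued and harmonic away from $v$, where it has the singularity $-\frac1{2\pi^2}\log|u-v|$. It vanishes on $A_0$. By the formula for the $B$-periods of $W$, it equals $\frac1{2\pi\i}\int_{\bar v}^v\omega_a$ on $A_a$. Therefore
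\[
\mathcal C(u,v)=\frac1\pi\mathcal G(u,v)+\frac1{2\pi\i}\vec f(u)\cdot B\vec f(v).
\]
Applying~\eqref{eq:fold} and the definition of a smeared path in each variable gives $\langle W,\mu_i\otimes\mu_j\rangle=\mathcal C(q_i,q_j)$. The singularity of $\mathcal G$ does no harm here. We may multiply $\mathcal G$ by disjointly supported bump functions equal to $1$ near $\supp\mu_i$ and $\supp\mu_j$, and an interior endpoint always lies in the support of its smeared path.

Introduce variables $\sigma_1,\dots,\sigma_r$ and put $\mathbf y=\sum_j\sigma_j\vec f(q_j)$. By~\eqref{eq:wick}, the left side of the proposition is the coefficient of $\sigma_1\cdots\sigma_r$ in
\[
\exp\Big(\frac1\pi\sum_{i<j}\sigma_i\sigma_j\,\mathcal G(q_i,q_j)\Big)\cdot\exp\Big(\frac{\mathbf y\cdot B\mathbf y}{4\pi\i}\Big)\,\Theta\Big(\frac{B\mathbf y}{2\pi\i}\Big).
\]
The first factor generates the moments of $\pi^{-1/2}\mathfrak g$. Substituting $x=e_N+B\mathbf y/2\pi\i$ in~\eqref{eq:poisson} gives
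\[
\exp\Big(\frac{\mathbf y\cdot B\mathbf y}{4\pi\i}\Big)\frac{\theta(e_N+B\mathbf y/2\pi\i)}{\theta(e_N)}=\EE\,e^{\mathbf y\cdot(X_N-e_N)} .
\]
The linear exponential in $\Theta$ makes the gradient at $\mathbf y=0$ vanish. So the product of the last two factors is $\EE\,e^{\mathbf y\cdot Y_N}$, and the proposition follows.
\end{proof}

\subsection{Convergence, independence, and the law of the discrete component}

\begin{proof}[Proof of Theorems~\ref{thm:gff} and~\ref{thm:dg}]
Let $r\ge0$. To the faces $\ff_1,\dots,\ff_r$ add, for each $a$, a further $d_a$ faces sampled independently from $\mathfrak m_{a,N}$. We claim that
\begin{equation}\label{eq:joint}
\EE\Big[\prod_j\bar h_N(\ff_j)\prod_aZ_a^{d_a}\Big]=\EE\Big[\prod_j\Big(\pi^{-1/2}\mathfrak g(q(p_j))+\vec f(q(p_j))\cdot Y_N\Big)\prod_aY_{N,a}^{d_a}\Big]+o(1).
\end{equation}
The left side is the average, over the sampled faces, of the joint moment of $\bar h_N$ at all the faces.

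Theorem~\ref{thm:moments} applies along every subsequence on which the positions converge, so its conclusions are uniform on compact sets. By part (ii), the joint moment is uniformly bounded. By part (i) and Proposition~\ref{prop:wick}, it equals the right side of~\eqref{eq:joint}, uniformly over samples whose mutual distances are at least a fixed $\tau>0$. Here we used that $\vec f(q)\cdot Y_N=Y_{N,a}$ for $q\in A_a$. The limit points of $\mathfrak m_{a,N}$ have no atoms, so the probability of the remaining samples tends to $0$ as $N\to\infty$ and then $\tau\to0$. This proves~\eqref{eq:joint}.

Now expand each $\tilde h_N(\ff_j)$ by its definition and apply~\eqref{eq:joint} to every term. Since $\vec f\circ q$ is continuous, we get
\[
\EE\Big[\prod_j\tilde h_N(\ff_j)\prod_aZ_a^{d_a}\Big]=\pi^{-r/2}\,\EE\Big[\prod_j\mathfrak g(q(p_j))\Big]\,\EE\Big[\prod_aY_{N,a}^{d_a}\Big]+o(1).
\]
The case $r=0$ is Theorem~\ref{thm:dg}, and the case $d_1=\dots=d_g=0$ is the first part of Theorem~\ref{thm:gff}. Comparing the general case with the product of these two gives the second part.
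\end{proof}

\section{Steepest descent arguments}\label{sec:descent}

Reflecting the parts of a path that lie outside $\cR_0$ turns it into a path in $\cR_0$ with the same values of $H_p$. Ascending and descending paths remain so. We therefore take all paths in $\cR_0$. Since $\cR_0$ is planar, the order of the angles has the following consequence.
\begin{enumerate}
\item[(X)] In $\cR_0$, every path from $\gamma$ to $\delta$ meets every path from $\alpha$ to $\beta$.
\end{enumerate}

\subsection{The contours}

\begin{proof}[Proof of Lemma~\ref{lem:basins}]
(a) The function $H_p$ has finitely many critical points, and none of them is a local maximum. So every point has an ascending path that continues up to $\gamma$ or $\delta$.

Parametrize ascending paths by $\arctan H_p$. They are then equicontinuous, locally uniformly in $p$. Otherwise a Hausdorff limit of subarcs would be a nontrivial continuum on which some $F_p$ is constant. By the Arzel\`a--Ascoli theorem, $\Omega^\gamma$ and $\Omega^\delta$ are closed.

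By connectedness, every path from $\gamma$ to $\delta$ meets $U_p$. Conversely, each $u\in U_p$ lies on such a path on which $H_p>H_p(u)$ except at $u$. Hence $m_-(p)$ is the maximum of $\min H_p$ over paths from $\gamma$ to $\delta$. It follows that $m_-$ is finite and continuous. The arguments for $\Omega^\alpha$, $\Omega^\beta$ and $m_+$ are the same.

(b) Let $u\in U_p$ and $v\in V_p$ lie in $\cR_0$. By (X), the two ascending paths from $u$ meet the two descending paths from $v$. So $H_p(u)\le H_p(v)$, with equality only if $u=v$. Thus $m_-\le\rho\le m_+$. If $G_p(u)=0$, then $m_-=m_+$, so $u$ coincides with the lowest point of $V_p$ in $\cR_0$, and $u\in Q_p$. The same holds for $v$.

(c) A point $v\in Q_p\cap\cR_0$ is not an angle, and it is a highest point of $U_p$. Its ascending paths to $\gamma$ and to $\delta$ therefore share no initial segment. The same is true of its descending paths to $\alpha$ and to $\beta$. So four distinct gradient lines in $\cR_0$ have an end at $v$. There are only two such lines at a regular point, and only three at a simple real zero. This proves the first claim.

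A point of $Q_p\cap Q_{p'}$ would now be a non-real or multiple zero of $d(F_p-F_{p'})$, which contradicts (Z1).
\end{proof}

\subsection{Bounding the single integral}

Fix $\bb$ and $\ww$. The two families that are not polar in the sense of (P1) are adjacent on $A_0$. Define
\[
P_{\bb\ww}(\zeta)=\frac1{2\pi\i}\int_{\bar\zeta}^\zeta\psi_\bb\phi_\ww ,
\]
with the path crossing $A_0$ between these two families. These are the whole-plane inverses of $K$ from~\cite{BCT22}, although we do not use this fact.

Let $O$ run over the components of $\partial\cR_0$ minus the angles, with the boundary orientation. The function $P_{\bb\ww}$ is single-valued on $\cR_0$ minus the poles, and it is constant on each $O$. It vanishes on $O$ if $O$ has an end in a non-polar family. The form $(\chi-\iota)d\chi'$ vanishes near the polar families. So~\eqref{eq:fold} and Stokes' theorem give
\begin{equation}\label{eq:stokes}
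I_1=\sum_O c_O\,P_{\bb\ww}(O)-\int_{\cR_0}P_{\bb\ww}\,d\chi\wedge d\chi',\qquad c_O=\int_O(\chi-\iota)\,d\chi' .
\end{equation}

\begin{lem}\label{lem:primitive}
Let $\tau>0$. Uniformly for $\zeta$ in a compact subset of $\cR_0$ containing no angle,
\[
|P_{\bb\ww}(\zeta)|\le C\exp\big(n(H_{[\bb]}-H_{[\ww]})(\zeta)+\tau|\bb-\ww|\big).
\]
\end{lem}

\begin{proof}
For bounded $|\bb-\ww|$, this follows from~\eqref{eq:size} along any path avoiding the angles. In general, write $n(H_{[\bb]}-H_{[\ww]})=|\bb-\ww|\lambda_{\mathbf n}$, where $\lambda_{\mathbf n}$ depends only on the direction $\mathbf n$ of $\bb-\ww$.

Fix $(\zeta,\mathbf n)$. By the minimum principle, $\zeta$ is joined within $\{\lambda_{\mathbf n}<\lambda_{\mathbf n}(\zeta)+\tau\}$ to an angle $\nu$ at which $\lambda_{\mathbf n}=-\infty$. Choose the path piecewise smooth and free of other angles. After adding a short initial segment, it has the same properties for all nearby $(\zeta,\mathbf n)$. By compactness, finitely many paths suffice.

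By (P1) and the definition of $F_p$, the angle $\nu$ is in a non-polar family, so $P_{\bb\ww}(\nu)=0$. Along the path, $\mathfrak d^{-C}$ is at most a constant times a fixed power of $e^{-\lambda_{\mathbf n}}$. Hence~\eqref{eq:size} gives $|\psi_\bb\phi_\ww|\le Ce^{(|\bb-\ww|-C)\lambda_{\mathbf n}}$ on the path and on its conjugate. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We first prove the second bound. By compactness it suffices to treat positions near a fixed pair $p\ne p'$, and to treat each choice of the polar families separately. Put $\lambda=G_p-G_{p'}$. By~\eqref{eq:stokes}, Lemma~\ref{lem:primitive} and (C), it is enough to prove two statements:
\begin{enumerate}
\item[(1)] $\lambda<0$ on $U_p\cap V_{p'}$, which is a compact set containing no angle.
\item[(2)] If $O$ has no end in a non-polar family and $\lambda\ge0$ on all of $O$, then $c_O=0$.
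\end{enumerate}
Indeed, on each of the other components, $P_{\bb\ww}(O)$ either vanishes or can be estimated at a point where $\lambda<0$.

Statement (1) follows from Lemma~\ref{lem:basins}. We have $\lambda\le0$ on $U_p\cap V_{p'}$, with equality only on $Q_p\cap Q_{p'}=\emptyset$.

For (2), let $s,s'\ge0$ be the values of $\frac12(m_+-m_-)$ at $p,p'$. We claim that
\begin{equation}\label{eq:alternative}
G_p>s\ \text{ on }V_{p'}\cap O,\qquad\text{or}\qquad G_{p'}<-s'\ \text{ on }U_p\cap O .
\end{equation}
If both fail, there are $v\in V_{p'}\cap O$ and $u\in U_p\cap O$ with
\[
s'\le G_{p'}(v)\le G_p(v)\le s,\qquad -s'\le G_{p'}(u)\le G_p(u)\le-s .
\]
Then all these inequalities are equalities, so $\lambda(u)=\lambda(v)=0$. By (Z1), $\lambda$ has at most one minimum point on $O$. Hence $u=v$, which contradicts (1).

Put $\iota'=\one_{x_\bb>x_\ww}$. The product $(\chi-\iota)(\chi'-\iota')$ vanishes on both polar families, so we also have $c_O=-\int_O(\chi'-\iota')\,d\chi$. The two cases of~\eqref{eq:alternative} are therefore symmetric, and we assume the first.

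The set $\overline O\cap\{G_p>s\}$ meets at most one of $\Omega_p^\gamma,\Omega_p^\delta$. To see this, suppose that it contains $u_1\in\Omega^\gamma_p$ and $u_2\in\Omega^\delta_p$. Their ascending paths, joined along $\overline O$, form a path from $\gamma$ to $\delta$. On the other hand, the lowest point of $V_p$ lies on a path from $\alpha$ to $\beta$ on which $G_p\le s$. Push this second path off $\partial\cR_0$, except at its ends, keeping $G_p<\min(G_p(u_1),G_p(u_2))$ on it. The two paths are then disjoint, which contradicts (X).

The set $\overline O\cap\{G_p>s\}$ contains the ends of $O$ that lie in $\gamma$ or $\delta$. By~\eqref{eq:alternative}, it then contains the compact set $V_{p'}\cap\overline O$. So by (C), $\chi$ takes a single value on $\supp d\chi'\cap\overline O$ and at those ends. If there is such an end, the value is $\iota$, and $c_O=0$. Otherwise $O$ is a closed oval or has both ends in the same family. Then $\int_Od\chi'=0$, and again $c_O=0$. This proves the second bound.

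For the first bound, let $\vartheta>0$. The sets $U^\epsilon_p\cap V^\epsilon_{p'}$ stay a fixed distance away from the angles. So~\eqref{eq:stokes}, Lemma~\ref{lem:primitive} and the continuity of $\rho$ give $\cK_1=O(e^{\vartheta n})$ when $|p-p'|$ is below a threshold depending only on $\vartheta$. The second bound covers the other pairs.
\end{proof}

\subsection{The corner, the ends of a path, and the facets}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
By (Z1), $H_{(0,0)}$ increases strictly along the arc of $A_0$ that runs from $J_\beta$ through $J_\gamma$ and $J_\alpha$ to $J_\delta$. So its values on the family $\gamma$ are smaller than its values on $\alpha$. In Lemma~\ref{lem:inverse}, take $\chi$ supported in small discs around $\gamma$, and $1-\chi'$ supported in small discs around $\alpha$. For $p$ near $(0,0)$ we then have $H_p(u)-H_p(v)\le-c$ on $\supp d\chi\times\supp d\chi'$.

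For an edge $\ww\bb$ near the corner, this gives $I_2=O(e^{-cn})$. Also $\chi\,d\chi'=0$, so $K(\ww,\bb)I_1$ is an integer by~\eqref{eq:CP} and (P3). This proves the first claim.

For $p\in\cF_0$, the function $H_p$ goes from $+\infty$ to $-\infty$ on the arc between $J_\gamma$ and $J_\alpha$. By the inequality above it is not monotone there. So this arc contains two distinct zeros of $dF_p$, and the second claim follows from (Z2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
Write $\chi,\chi'$ for $\chi_p,\chi'_p$. We first compute the integrals of $\chi\,d\chi'$ over the ovals. By (C), it suffices to examine the basins at $p_0$.

Suppose that $a\ge1$ and that $A_a$ carries only its two forced zeros. Every ascending path starting on $A_a$ runs along $A_a$ to the maximum point of $H_{p_0}$ on it. So $A_a$ is either contained in $U_{p_0}$ or disjoint from it, and likewise for $V_{p_0}$. By Lemma~\ref{lem:basins}(c), it is not contained in both. Hence $\chi$ or $\chi'$ is constant on $A_a$, and
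\begin{equation}\label{eq:inner}
\int_{A_a}\chi\,d\chi'=0 .
\end{equation}

Suppose next that $p_0$ is liquid or gaseous, so that $A_0$ carries only forced zeros. Consider the open arc from $J_\beta$ to $J_\alpha$ that contains $J_\gamma$. Every ascending path starting there stays in this arc and ends in $\gamma$. The other three families behave in the same way. So on $A_0$ the form $d\chi'$ is supported near $J_\gamma$, where $\chi=1$, and near $J_\delta$, where $\chi=0$. Since $\chi'$ drops from $1$ to $0$ between $J_\beta$ and $J_\alpha$,
\begin{equation}\label{eq:outer}
\int_{A_0}\chi\,d\chi'=-1 .
\end{equation}

For $P$ smooth and constant on each oval, Stokes' theorem gives
\begin{equation}\label{eq:class}
\int_{\cR_0}dP\wedge\chi\,d\chi'=\int_{\partial\cR_0}P\chi\,d\chi'-\int_{\cR_0}P\,d(\chi\,d\chi') .
\end{equation}

\paragraph{The corner and the facets.}
Let $p_0\in\cF_a$ with $0\le a\le g$. Then $Q_{p_0}=\emptyset$ by Lemma~\ref{lem:basins}(c). So $G_p\le-c$ on $U^\epsilon_p$ and $G_p\ge c$ on $V_p^\epsilon$. Take $\tilde\chi=\chi$ and $\tilde\chi'=\chi'$. Then (a) and (b) hold, and $d\chi\wedge d\chi'=0$.

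If $a=0$, then by~\eqref{eq:inner} the right side of~\eqref{eq:class} is a multiple of $P(A_0)$, which gives (c). If $a\ge1$, it equals $\varkappa P(A_a)-P(A_0)$ for some constant $\varkappa$. Taking $P=1$ shows that $\varkappa=1$, which gives (c).

\paragraph{The liquid region.}
If $Q_{p_0}$ were empty at a liquid point $p_0$, the same argument with $P=1$ would give $0=-1$. So at every liquid point $p$, the set $Q_p$ consists of $q(p)$ and its conjugate, and $G_p(q(p))=0$.

For $p$ near $p_0$, choose a coordinate $z$ on a disc of fixed size around $q(p)$ in which $F_p=F_p(q(p))+z^2$. From a point of the disc off the imaginary axis, the ascending path is unique until it reaches $\{G_p>0\}$. Such a point is not in $U_p$, by Lemma~\ref{lem:basins}(b). So in this disc the indicator of $\Omega^\gamma_p$ can jump only on the imaginary axis. Similarly, the indicator of $\Omega^\beta_p$ can jump only on the real axis.

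Fix, independently of $\epsilon$, a conjugation invariant bump function $\kappa$ that equals $1$ near $q(p_0)$ and is supported in this disc and its conjugate. Put
\[
\tilde\chi=\kappa\one_{\Omega_p^\gamma}+(1-\kappa)\chi,\qquad \tilde\chi'=\kappa\one_{\Omega_p^\beta}+(1-\kappa)\chi' .
\]
Then (a) holds. Apart from its jump part, $d\tilde\chi$ is a bounded form supported in $U^\epsilon_p\cap\supp(1-\kappa)$, where $G_p\le-c$. The analogous statement holds for $d\tilde\chi'$. So the integral in (b) is at most
\[
C\iint_{\RR^2}\frac{e^{-n(x^2+y^2)}}{\sqrt{x^2+y^2}}\,dx\,dy+Ce^{-cn}=O(n^{-1/2}).
\]

Finally, in $\cR_0$ the supports of $d\tilde\chi$ and $d\tilde\chi'$ meet only at $q(p)$. Near that point both functions are constant on half-discs. So $d(\tilde\chi\,d\tilde\chi')$ is a point mass at $q(p)$. The boundary values are unchanged, so the right side of~\eqref{eq:class} for $\tilde\chi,\tilde\chi'$ is $\varkappa P(q(p))-P(A_0)$. Again $P=1$ gives $\varkappa=1$, which proves (c).
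\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gas}]
Let $p_0\in\cF_a$ with $a\ge1$, and use the fixed cutoffs $\chi_{p_0},\chi'_{p_0}$ in Lemma~\ref{lem:inverse}. As in the previous proof, $G_{p_0}\le-c$ on $\supp d\chi$ and $G_{p_0}\ge c$ on $\supp d\chi'$. So $I_2=O(e^{-cn})$ for $[\bb],[\ww]$ near $p_0$.

In~\eqref{eq:stokes} the integral over $\cR_0$ vanishes. The compact ovals other than $A_a$ contribute nothing, by~\eqref{eq:inner}. On $A_0$, the form $(\chi-\iota)d\chi'$ is supported near whichever of $J_\gamma,J_\delta$ belongs to a non-polar family, and $P_{\bb\ww}=0$ there. Hence $|I_1|\le C|P_{\bb\ww}(A_a)|$.

Let $\tilde\rho(p)$ be the mean of $H_p$ over $A_a$. The function $H_p-H_{p'}$ is linear in $p-p'$, and by (Z1) it is not constant on $A_a$ when $p\neq p'$. Therefore
\[
\min_{A_a}(H_p-H_{p'})\le\tilde\rho(p)-\tilde\rho(p')-c|p-p'| .
\]
Apply Lemma~\ref{lem:primitive} at the minimum point, with $\tau$ small. This gives the required bound for $I_1$. If $\mathcal D$ is small enough, the bound $I_2=O(e^{-cn})$ implies it for $I_2$ as well.
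\end{proof}

\end{document}
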